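\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\fq{\mathbb{F}_{q}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\bx{\mathbf{x}}
\def\bw{\mathbf{w}}

\title{A Short Proof of the Isometry-Dual Criterion\\ for Flags of Two-Point Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bras-Amor\'os, Castellanos and Quoos showed that, for $n\geq 2g+2b+2$, the two-point codes $C_\cL(D,aP+bQ)$ of length $n$ with $0\leq a\leq n+2g-2-2b$ form an isometry-dual flag exactly when $(n+2g-2-2b)P+2bQ-D$ is a canonical divisor. We give a short proof that uses only the Riemann--Roch theorem and linear algebra. The known argument recovers the class of a divisor from its code. We replace this step by the observation that a member of an isometry-dual flag of dimension at most $n/2$ is self-orthogonal for a weighted inner product. For Kummer extensions $y^m=f(x)$, we obtain the criterion $m\mid 2b+1$ of the same authors from the order of a single divisor class.
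\end{abstract}

\begin{quote}
{\bf MSC classification codes:} 14G50, 11T71, 94B27
\end{quote}

\section{Introduction}

Taking duals turns an increasing chain of linear codes in $\fq^n$ into a decreasing one. The chain is called an {\it isometry-dual flag} when one rescaling of the coordinates carries the dual codes back to the original ones. Geil, Munuera, Ruano and Torres \cite{GMRT} introduced this notion in order to compare bounds on the minimum distance of algebraic geometry codes.

Let $\cF/\fq$ be a function field of genus $g$, let $P,Q,P_1,\dots,P_n$ be distinct rational places, and put $D=P_1+\dots+P_n$. By \cite{GMRT}, for $n>2g+2$ the complete flag of one-point codes $C_\cL(D,aP)$ is isometry-dual if and only if $(n+2g-2)P-D$ is canonical. Bras-Amor\'os, Duursma and Hong \cite{BDH} reached $n\geq 2g+2$ by a different method, based on the Weierstrass semigroup at $P$ and Clifford's theorem. The main theorem of Bras-Amor\'os, Castellanos and Quoos \cite[Theorem 4.2]{BCQ} is a criterion of the same kind for the two-point codes
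$$C_\cL(D,aP+bQ),\qquad 0\leq a\leq N=n+2g-2-2b,$$
where $b\geq 0$ is fixed.

The difficult implication is that an isometry-dual flag forces a canonical divisor. In \cite{BCQ}, the dual of a code in the middle of the flag is written as an evaluation code by means of a differential, and two divisors are concluded to be equivalent because their codes are isometric. As indicated in \cite{GMRT}, this last step rests on the theorem of Munuera and Pellikaan \cite{MP} describing the divisors that define the same code. The same step is used for many-point flags in \cite{BCQ2}, and recently for single iso-dual codes in \cite{DP}.

In this work we prove \cite[Theorem 4.2]{BCQ} without that step, and without residues or Weierstrass semigroups. We show that each condition in the theorem says that the code $C_\cL(D,NP+2bQ)$ has a nonzero parity check. In the difficult direction, the two ends of the flag provide a check on $\cL(NP+bQ)$. Only $b$ more functions are needed to span $\cL(NP+2bQ)$, and each can be chosen as a product of two functions from a self-orthogonal member of the flag. Hence they satisfy the same check. For $g\geq1$ the argument even works with $n\geq 2g+2b$. The theorems on complete flags in \cite{GMRT,BDH,BCQ2} are different statements, and we do not reprove them.

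Several ingredients come from earlier work. Lemma \ref{l:dim} rearranges a dimension count in \cite{GMRT,BCQ}. For the easier direction we follow the one-point argument of \cite{BDH}, which takes the isometry from the parity check of a hyperplane code. Products of functions with prescribed pole orders are also used in \cite{GMRT,BDH}, and reading orthogonality as a parity check on a product of codes is standard, see \cite{R}. Our $b$ products do the job of Mumford's general theorem on products of Riemann--Roch spaces \cite{Mumford}, which we do not need.

Section 2 fixes the notation. Section 3 contains the proof of the main theorem and a discussion of the bound on $n$. In Section 4 we deduce the criterion for Kummer extensions, which was obtained in \cite{BCQ} by finding the dimensions of all the two-point codes involved.

\section{Preliminaries}

Throughout, $\fq$ is the full constant field of $\cF$, and $g,P,Q,D,n$ are as in the introduction. For a divisor $G$ we write $\cL(G)=\{f\in\cF^*:(f)\geq -G\}\cup\{0\}$ and $\ell(G)=\dim\cL(G)$. Linear equivalence is denoted by $\sim$. The Riemann--Roch theorem \cite[Theorem 1.5.15]{St} states that, for every canonical divisor $W$,
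\begin{equation}\label{RR}
\ell(G)-\ell(W-G)=\deg G+1-g.
\end{equation}
Since $\deg W=2g-2$, the term $\ell(W-G)$ vanishes when $\deg G\geq 2g-1$.

If no $P_i$ is in the support of $G$, the code $C_\cL(D,G)$ is the image of $\cL(G)$ under $f\mapsto(f(P_1),\dots,f(P_n))$. This map has kernel $\cL(G-D)$, so
\begin{equation}\label{dim}
\dim C_\cL(D,G)=\ell(G)-\ell(G-D).
\end{equation}
Applying \eqref{RR} to both terms gives
\begin{equation}\label{codim}
\dim C_\cL(D,G)=\deg D-\ell(W+D-G)\qquad\text{if }\deg G\geq 2g-1.
\end{equation}

\begin{definition}[\cite{GMRT,BCQ}]
A flag $C_0\subsetneq\dots\subsetneq C_s$ of codes in $\fq^n$ is {\it isometry-dual} if, for some $\bx\in(\fq^*)^n$, the equality $C_i=\bx\cdot C_{s-i}^\perp$ holds for every $i$. The product is taken coordinatewise.
\end{definition}

For $\bw\in(\fq^*)^n$, let $C^{\bw}$ be the orthogonal space of $C$ for the form $\sum_i w_iu_iv_i$. It has dimension $n-\dim C$, and it equals $\bx\cdot C^\perp$ when $x_i=w_i^{-1}$. The map $C\mapsto C^{\bw}$ is an involution that reverses inclusions. Therefore {\it a flag is isometry-dual if and only if, for some $\bw\in(\fq^*)^n$, it is closed under $C\mapsto C^{\bw}$.}

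\section{The isometry-dual property over an arbitrary function field}

For an integer $b\geq0$, let
$$H_b^*=\{a\geq 0: C_\cL(D,aP+bQ)\neq C_\cL(D,(a-1)P+bQ)\}.$$
Fix $b\geq 0$ with $n\geq 2g+2b+2$, and put
$$N=n+2g-2-2b,\qquad A=NP+2bQ,\qquad E=A-D,\qquad C(a)=C_\cL(D,aP+bQ).$$
The flag studied in \cite{BCQ} consists of the codes $C(a)$ with $a\in H_b^\bullet=\{0\}\cup(H_b^*\cap\{1,\dots,N\})$. In other words, it is the chain
\begin{equation}\label{flag}
C(0)\subseteq C(1)\subseteq\dots\subseteq C(N)
\end{equation}
with repetitions removed.

\begin{lemma}\label{l:dim}
The code $C_\cL(D,A)$ is a hyperplane if $E$ is canonical, and it is $\fq^n$ otherwise. In both cases $C_\cL(D,A+P)=\fq^n$ and $C_\cL(D-P_i,A)=\fq^{n-1}$ for every $i$.
\end{lemma}

\begin{proof}
By \eqref{codim}, the three codes have codimensions $\ell(W-E)$, $\ell(W-E-P)$ and $\ell(W-E-P_i)$. As $\deg(W-E)=0$, the first number is $1$ if $E\sim W$ and $0$ otherwise, and the other two are $0$.
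\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{BCQ}}]\label{t:main}
For $b\geq0$ and $n\geq 2g+2b+2$, these three conditions are equivalent.
\begin{enumerate}[(1)]
\item The flag $(C_\cL(D,aP+bQ))_{a\in H_b^\bullet}$ is isometry-dual.
\item $E=(n+2g-2-2b)P+2bQ-D$ is a canonical divisor.
\item $n+2g-1-2b\in H_{2b}^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (3) says that $C_\cL(D,A)\neq C_\cL(D,A+P)$. So, by Lemma \ref{l:dim}, conditions (2) and (3) are both equivalent to $C_\cL(D,A)\neq\fq^n$.

\smallskip
{\it Condition (1) implies condition (2).} Let the flag be closed under $C\mapsto C^{\bw}$. It suffices to show that the linear form $\varphi(f)=\sum_i w_if(P_i)$ vanishes on $\cL(A)$.

The ends of the flag satisfy $C(0)=C(N)^{\bw}$, and $(1,\dots,1)\in C(0)$. Hence $\varphi$ vanishes on $\cL(NP+bQ)$.

The hypothesis on $n$ gives $N\geq4g$, so $C(2g)$ belongs to the flag. It also gives
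$$\dim C(2g)\leq\ell(2gP+bQ)=g+b+1\leq n/2.$$
Thus $C(2g)^{\bw}$ is a member of the flag of dimension at least $n/2$, and so it contains $C(2g)$. This means that $\varphi(hh')=0$ for all $h,h'\in\cL(2gP+bQ)$.

For $j=1,\dots,b$, Riemann--Roch provides $h_j\in\cL(2gP+jQ)\setminus\cL(2gP+(j-1)Q)$. The product $h_bh_j$ has pole order exactly $b+j$ at the rational place $Q$, pole order at most $4g\leq N$ at $P$, and no other poles. Consequently
$$\cL(A)=\cL(NP+bQ)\oplus\langle h_bh_1,\dots,h_bh_b\rangle,$$
and $\varphi$ vanishes on both summands.

\smallskip
{\it Condition (2) implies condition (1).} By Lemma \ref{l:dim}, the code $C_\cL(D,A)$ is a hyperplane $\sum_i w_iu_i=0$. No $w_i$ is zero, since otherwise $C_\cL(D-P_i,A)$ would have a nonzero parity check.

For $0\leq a\leq N$, put $G=aP+bQ$ and $G'=(N-a)P+bQ$. From $G+G'=A$ we get $\cL(G)\cL(G')\subseteq\cL(A)$, and hence $C(N-a)\subseteq C(a)^{\bw}$. Moreover, $G-D=E-G'$ and $G'-D=E-G$. Equation \eqref{dim} and Riemann--Roch with $W=E$ now yield
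\begin{align*}
\dim C(a)+\dim C(N-a)&=\ell(G)-\ell(E-G')+\ell(G')-\ell(E-G)\\
&=\deg A+2-2g=n.
\end{align*}
So $C(a)^{\bw}=C(N-a)$, and the flag is isometry-dual.
\end{proof}

\begin{remark}\label{r:length}
For $g\geq1$ the theorem holds under the weaker hypothesis $n\geq 2g+2b$. Use $C(2g-1)$ in place of $C(2g)$, and choose $h_j\in\cL((2g-1)P+jQ)\setminus\cL((2g-1)P+(j-1)Q)$. These functions exist because both divisors have degree at least $2g-1$. The two inequalities needed become $N\geq 4g-2$ and $g+b\leq n/2$, and each is equivalent to $n\geq2g+2b$. The rest of the proof is unchanged.
\end{remark}

The next example shows that the theorem can fail for $n=2g+2b-1$.

\begin{example}
The elliptic curve $y^2=x^3-x+1$ over $\mathbb F_3$ has seven rational places. Label them $R_0,\dots,R_6$ so that the group law is addition of indices modulo $7$. Take $P=R_0$, $Q=R_1$, $D=R_2+R_4+R_5$ and $b=1$. Then $n=3$ and $N=1$, the code $C(0)$ is spanned by $(1,1,1)$, and $\dim C(1)=2$.

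A word of weight one in $C(1)$ would give $P+Q\sim R_i+R_j$ for distinct $i,j\in\{2,4,5\}$, but no such pair has sum $1$ modulo $7$. So the parity check $\bw$ of $C(1)$ has no zero coordinate. Since $C(0)^{\bw}=C(1)$, the flag is isometry-dual. However, $E=P+2Q-D$ is not principal, because $2\not\equiv 2+4+5\pmod 7$. As $g=1$, it is not canonical.
\end{example}

\section{The isometry-dual property over Kummer extensions}

Let $\cF=\fq(x,y)$ be given by
$$y^m=\prod_{i=1}^r(x-\alpha_i),$$
where the $\alpha_i\in\fq$ are distinct, $m,r\geq2$, and $\gcd(m,r)=\gcd(m,q)=1$. The ramified places of $\cF/\fq(x)$ are the pole $P$ of $x$ and the zeros $Q_i$ of the functions $x-\alpha_i$. They are rational and totally ramified, with different exponent $m-1$ \cite[Proposition 3.7.3]{St}. In particular,
$$(x-\alpha_i)=mQ_i-mP,\qquad (y)=Q_1+\dots+Q_r-rP.$$
The different minus twice the pole divisor of $x$ is a canonical divisor \cite[Remark 4.3.7]{St}. Here it equals $(m-1)(Q_1+\dots+Q_r)-(m+1)P$, and subtracting $(y^{m-1})$ leaves a multiple of $P$. Thus $(2g-2)P$ is canonical.

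Let $Q$ be one of the places $Q_i$. After renumbering, $Q=Q_1$.

\begin{lemma}\label{l:order}
The divisor class of $Q-P$ has order $m$.
\end{lemma}

\begin{proof}
Its order $d$ divides $m$, say $m=de$. Take $z$ with $(z)=dQ-dP$. Then $x-\alpha_1=cz^e$ for some $c\in\fq^*$. With $\beta=z(Q_2)\neq0$, we get $x-\alpha_2=c(z^e-\beta^e)$. The quotient $(z^e-\beta^e)/(z-\beta)$ takes the nonzero value $e\beta^{e-1}$ at $Q_2$, so $z-\beta$ has a zero of order $m$ there. Its pole divisor is $dP$, whence $d\geq m$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{BCQ}}]\label{t:kummer}
Let $\gamma_1,\dots,\gamma_t$ be distinct elements of $\fq$ whose places split completely in $\cF/\fq(x)$. Let $D$ be the sum of $Q_2,\dots,Q_r$ and of the $tm$ places above the $\gamma_i$, so that $n=r-1+tm$. For $0\leq b\leq n/2-g-1$, the flag $(C_\cL(D,aP+bQ))_{a\in H_b^\bullet}$ is isometry-dual if and only if $m\mid 2b+1$.
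\end{theorem}

\begin{proof}
As observed in \cite{BCQ}, the function $y\prod_{i=1}^t(x-\gamma_i)$ has divisor $D+Q-(n+1)P$. Hence
$$E\sim(2g-2)P+(2b+1)(Q-P).$$
So $E$ is canonical exactly when $(2b+1)(Q-P)$ is principal. Now apply Lemma \ref{l:order} and Theorem \ref{t:main}.
\end{proof}

\begin{example}
For the Hermitian function field $y^{q+1}=x^q+x$ over $\mathbb F_{q^2}$, we may take for $D$ the sum of all $q^3-1$ rational places other than $P$ and $Q$. For $b$ in the range of Theorem \ref{t:kummer}, the flag is isometry-dual precisely when $q+1$ divides $2b+1$, that is, when $q$ is even and $b\equiv q/2\pmod{q+1}$. This recovers \cite[Theorem 5.1]{BCQ}.
\end{example}

\begin{thebibliography}{9}

\bibitem{BCQ}
M.~Bras-Amor\'os, A.~S.~Castellanos and L.~Quoos.
The isometry-dual property in flags of two-point algebraic geometry codes.
{\it IEEE Trans. Inform. Theory} 68, 2022. arXiv:2005.12239.

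\bibitem{BCQ2}
M.~Bras-Amor\'os, A.~S.~Castellanos and L.~Quoos.
Isometry-dual flags of many-point AG codes.
arXiv:2106.05600.

\bibitem{BDH}
M.~Bras-Amor\'os, I.~Duursma and E.~Hong.
Isometry-dual flags of AG codes.
{\it Des. Codes Cryptogr.} 88, 2020. arXiv:1906.10620.

\bibitem{DP}
J.~Dasgupta and N.~Patanker.
Equality and iso-duality of generalized geometric Goppa codes.
arXiv:2609.25740, 2026.

\bibitem{GMRT}
O.~Geil, C.~Munuera, D.~Ruano and F.~Torres.
On the order bounds for one-point AG codes.
{\it Adv. Math. Commun.} 5, 2011. arXiv:1002.4759.

\bibitem{Mumford}
D.~Mumford.
Varieties defined by quadratic equations.
In {\it Questions on Algebraic Varieties} (C.I.M.E., Varenna, 1969). Cremonese, Rome, 1970.

\bibitem{MP}
C.~Munuera and R.~Pellikaan.
Equality of geometric Goppa codes and equivalence of divisors.
{\it J. Pure Appl. Algebra} 90:229--252, 1993.

\bibitem{R}
H.~Randriambololona.
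On products and powers of linear codes under componentwise multiplication.
{\it Contemp. Math.} 637, 2015. arXiv:1312.0022.

\bibitem{St}
H.~Stichtenoth.
{\it Algebraic Function Fields and Codes}, 2nd edition.
Graduate Texts in Mathematics 254. Springer, 2009.

\end{thebibliography}

\end{document}
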